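\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\gcan}{g_{\rm can}}

\begin{document}

\title[A barrier for normalized Ricci flow]{A barrier proof of convergence for rotationally symmetric normalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Bahuaud and Woolgar proved that the normalized Ricci flow of a rotationally symmetric, asymptotically hyperbolic metric on $\R^n$ exists for all time if the sectional curvature tangent to the orbits is initially nonpositive, and converges exponentially to hyperbolic space if that curvature is initially negative. We give a short proof, based on comparing this curvature with an explicit barrier. The proof yields both conclusions under the weaker assumption that the initial metric has no minimal hypersphere, and shows that the sectional curvatures approach $-1$ at the rate $e^{-2(n-1)t}$.
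\end{abstract}

\maketitle

\section{Introduction}

\noindent Einstein metrics that admit a conformal compactification are basic objects in conformal geometry \cite{FG} and in the AdS/CFT correspondence. Few of them are known explicitly. One way to look for them is to let an asymptotically hyperbolic metric on an $n$-manifold relax under the \emph{normalized Ricci flow}
\begin{equation}
\label{NRF}
\frac{\partial g}{\partial t}=-2\left({\rm Ric}(g)+(n-1)g\right),
\end{equation}
of which they are fixed points. Bahuaud \cite{Bahuaud} established short-time existence in the conformally compact class, and Qing, Shi, and Wu \cite{QSW} obtained long-time existence under a pinching assumption.

For data far from an Einstein metric, Bahuaud and Woolgar \cite{BW} studied the rotationally symmetric case. Let $\lambda$ be the sectional curvature in planes tangent to the orbits of symmetry. They showed that the flow is immortal if $\lambda\le 0$ initially, and that it converges to hyperbolic space if $\lambda<0$ initially. The purpose of this paper is to give a simpler proof, which also removes the sign condition.

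We call a complete metric \emph{asymptotically hyperbolic} if its sectional curvatures tend to $-1$ at infinity. A \emph{minimal hypersphere} is an orbit with zero mean curvature. We write $K_{ijkl}=g_{il}g_{jk}-g_{ik}g_{jl}$ for the curvature tensor of constant curvature $+1$.

\begin{theorem}[Long-time existence]
\label{thm:main}
Let $g_0$ be a complete, rotationally symmetric, asymptotically hyperbolic metric on $\R^n$, $n\ge 3$. Let $g(t)$, $t\in[0,T_{\max})$, be the maximal solution of \eqref{NRF} with bounded curvature and $g(0)=g_0$.
\begin{enumerate}
\item[(a)] Each $g(t)$ is complete, rotationally symmetric, and asymptotically hyperbolic. If $g_0$ is smoothly conformally compact, then so is each $g(t)$.
\item[(b)] Suppose that $g_0$ has no minimal hypersphere, as is the case when $\lambda(g_0)\le0$. Then
\begin{enumerate}
\item[(i)] $T_{\max}=\infty$,
\item[(ii)] if $\lambda(g_0)\le 0$, then $\lambda(g(t))\le 0$ for all $t$, and
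\item[(iii)] $|\Rm+K|<Ce^{-2(n-1)t}$, where $C$ depends only on $n$ and $g_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence]
\label{thm:conv}
Let $g_0$ be as in Theorem \ref{thm:main}(b), and let $O$ be the centre of symmetry. As $t\to\infty$, $(\R^n,g(t),O)$ converges to hyperbolic space in the smooth pointed Cheeger-Gromov sense.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2 and 1.4]{BW}. They also settle two cases left open there: convergence when $\lambda(g_0)\le0$ but $\lambda(g_0)$ vanishes somewhere, and the fate of data with no minimal hypersphere for which $\lambda$ is somewhere positive. The continuation theorem for nonsymmetric metrics, \cite[Theorem 1.1]{BW}, is not used. We prove only its symmetric case, which is what part (a) requires.
\end{remark}

The proof in \cite{BW} transfers the whole flow to the gauge in which the area radius $r$ is a coordinate, and adapts the strong maximum principle to the resulting singular equations. That principle is applied first to exclude necks, and then, in several cases, to families of weighted curvatures that regularize the origin. Three observations let us dispense with these steps.

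First, the equation for $\lambda$ has a finite limit at the origin, and this limit obeys the maximum principle, so no weights are needed. Second, the minimal hyperspheres are exactly the orbits on which $\lambda=r^{-2}$. Thus $r$ is automatically a good coordinate near any point where $\lambda$ touches a barrier lying below $r^{-2}$, and we need neither a global gauge nor a separate argument against necks. Third, there is an explicit such barrier,
\[
\beta=\ell(t)+\frac{w(t)}{1+w(t)r^2}\ ,
\]
where $\ell$ is the curvature of an evolving space form and $w$ solves the linearization of the equation for $\ell$. It covers all cases at once. Beyond standard Ricci flow theory, the only analytic tool is the second derivative test.

Several ingredients come from earlier work. The use of the area radius goes back at least to Oliynyk and Woolgar \cite{OW}, who proved the asymptotically flat analogue of our theorems. Our two evolution equations are equivalent to \cite[(5.7) and (6.7)]{BW}, and we follow \cite{BW} in estimating $\lambda$ first and the difference of the sectional curvatures second. That difference was used earlier by Angenent and Knopf \cite{AK}. Barriers written in terms of the area radius appear in \cite{ACK}, and for $\ell=0$ ours bounds the ratio $\lambda/(1-r^2\lambda)$, a quantity of the kind estimated in \cite{OW}. In related work, Ma and Xu \cite{MX} consider the unnormalized flow when all sectional curvatures are negative, and Di Giovanni \cite{DG} proves immortality by blow-up analysis when there is no minimal hypersphere and the curvature tends to zero at infinity.

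Section 2 recalls the standard theory and shows that the curvature continues to tend to $-1$ at infinity. Section 3 derives the evolution equations, and Section 4 contains the barrier argument. Section 5, which is needed only for the last sentence of Theorem \ref{thm:main}(a), treats the smoothness of the compactification. The theorems are proved in Section 6.

\subsection{Conventions}
Throughout, $T$ denotes a time with $0<T<T_{\max}$. Suppose that two smooth functions satisfy $v<B$ at $t=0$, and also outside a fixed compact set for all $t\in[0,T]$. If $v<B$ fails somewhere, there is a \emph{first contact point}. At such a point $v-B$ vanishes, has a spatial maximum, and has nonnegative time derivative.

\section{Flow of asymptotically hyperbolic metrics}

\subsection{Definitions}
A rotationally symmetric metric on $\R^n$ has the form
\[
g=\phi(\rho)^2d\rho^2+r(\rho)^2\gcan=ds^2+r^2\gcan\ ,
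\]
where $\rho$ is the Euclidean radius, $\gcan$ is the unit round metric on $\mathbb{S}^{n-1}$, and $\partial_s=\phi^{-1}\partial_\rho$. The radial and tangential sectional curvatures, and their difference, are
\[
\kappa=-\frac{r_{ss}}{r}\ ,\qquad \lambda=\frac{1-r_s^2}{r^2}\ ,\qquad u:=\kappa-\lambda\ .
\]
The orbits have mean curvature $(n-1)h$, where $h:=r_s/r$, and
\begin{equation}
\label{Gauss}
h^2=r^{-2}-\lambda\ .
\end{equation}
In particular, there is no minimal hypersphere if $\lambda\le0$. We also have
\begin{equation}
\label{norm}
|\Rm+K|^2=4(n-1)(\kappa+1)^2+2(n-1)(n-2)(\lambda+1)^2\ .
\end{equation}

Along a line through $O$, the function $r$ extends to a smooth odd function with $r_s(O)=1$. On the first coordinate axis, $\kappa$ and $\lambda$ are the curvatures of the planes $\partial_1\wedge\partial_2$ and $\partial_2\wedge\partial_3$. They are therefore smooth and even, and $u(O)=0$ by isotropy. The function $r^2$ is smooth on $\R^n$, since the standard rotation fields $X_{ij}$ satisfy
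\begin{equation}
\label{Killing}
(n-1)r^2=\sum_{i<j}|X_{ij}|_g^2\ .
\end{equation}

We say that $g$ is \emph{smoothly conformally compact} if $\R^n$ is the interior of a compact manifold with boundary, with a smooth defining function $\Omega$, such that $\Omega^2g$ extends to a smooth metric and $|d\Omega|_{\Omega^2g}=1$ on the boundary. Such a metric is asymptotically hyperbolic, and all covariant derivatives of its curvature are bounded.

\subsection{Standard results}
Equation \eqref{NRF} becomes the Ricci flow after a rescaling of space and time, so the following results apply to it.

\begin{theorem}[Shi \cite{Shi}, Chen and Zhu \cite{CZ}; for (3) see {\cite[Chapter 3]{MT}}]
\label{thm:Shi}
Let $g_0$ be complete with bounded curvature.
\begin{enumerate}
\item There is a unique maximal solution of \eqref{NRF} with $g(0)=g_0$ whose curvature is bounded on each $[0,T]$. If $T_{\max}<\infty$, then $|\Rm|$ is unbounded on $[0,T_{\max})$.
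\item If $|\Rm|$ is bounded on $[0,\infty)$, then each $|\nabla^k\Rm|$ is bounded on $[1,\infty)$.
\item If every $|\nabla^k\Rm|$ is bounded at $t=0$, then each is bounded on $[0,T]$.
\end{enumerate}
\end{theorem}

From now on $g(t)$ is the flow of Theorem \ref{thm:main}. It is rotationally symmetric by uniqueness. It is complete because the curvature bound makes the metrics uniformly equivalent on $[0,T]$. The Ricci eigenvalues are $(n-1)\kappa$ and $\kappa+(n-2)\lambda$, so \eqref{NRF} reads
\begin{equation}
\label{system}
\partial_t\phi=-(n-1)(\kappa+1)\phi\ ,\qquad \partial_tr=-Pr\ ,\qquad P:=u+(n-1)(\lambda+1)\ .
\end{equation}

\subsection{Curvature at infinity}
The next statement is of a familiar type (compare \cite{HQS}).

\begin{proposition}
\label{prop:infinity}
At spatial infinity, $r\to\infty$ and $|\Rm+K|\to0$, uniformly for $t\in[0,T]$.
\end{proposition}

\begin{proof}
At $t=0$ we have $r_s^2=1-\lambda r^2\ge1$ for large $s$. Since $r>0$, this forces $r_s\ge 1$ there, so $r\to\infty$. As $P$ is bounded on $[0,T]$, the same holds uniformly in $t$.

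Let $Q=|\Rm+K|^2$. In an evolving orthonormal frame, $(\partial_t-\Delta)\Rm$ is a universal polynomial in $\Rm$ \cite{Hamilton}. This polynomial vanishes at $-K$ because hyperbolic space is stationary. Hence $(\partial_t-\Delta)Q\le CQ$ on $[0,T]$.

The function $\chi=1+r^2$ satisfies
\[
\partial_t\chi=-2Pr^2\ ,\qquad |\nabla\chi|\le r^2+r_s^2=1+(1-\lambda)r^2\ ,\qquad \Delta\chi=2n-2(\kappa+n\lambda)r^2\ ,
\]
and each of these is $O(\chi)$. So there is an $L$ such that, for all $\epsilon,A,\eta>0$,
\[
B=e^{Lt}\left(\epsilon+A\chi^{-1}+\eta\chi\right)\quad\text{satisfies}\quad(\partial_t-\Delta)B>CB\ .
\]
Given $\epsilon$, choose $A$ so that $Q<\epsilon+A\chi^{-1}$ at $t=0$. Since $B\to\infty$ at infinity and there can be no first contact point, $Q<B$. Letting $\eta\to0$ gives $Q\le e^{LT}(\epsilon+A\chi^{-1})$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Evolution of $\lambda$ and $\kappa$}

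\noindent Near any point where $r_s\ne0$ we may use $(t,r)$ as local coordinates. A dot denotes the time derivative at fixed $r$. We set
\[
D:=r\frac{\partial}{\partial r}\ ,\qquad F(v):=2(n-1)v(1+v)\ .
\]

\begin{lemma}
\label{lem:evolution}
Wherever $r>0$ and $r_s\neq0$, we have $u=\frac12D\lambda$ and
\begin{align}
\label{lambda}
\dot\lambda&=N[\lambda]:=\left(r^{-2}-\lambda\right)D^2\lambda+\left(nr^{-2}+n-1\right)D\lambda+\tfrac12(D\lambda)^2+F(\lambda)\ ,\\
\label{u}
\dot u&=\left(r^{-2}-\lambda\right)D^2u+\left((n-2)r^{-2}+n-1\right)Du+\left(F'(\lambda)-2nr^{-2}\right)u\ .
\end{align}
\end{lemma}

\begin{proof}
Differentiating the formula for $\lambda$ gives $\lambda_s=2hu$. Since $\partial_s=hD$, this says $D\lambda=2u$. By \eqref{system}, $\partial_t\partial_s=\partial_s\partial_t+(n-1)(\kappa+1)\partial_s$. Therefore
\[
\partial_tr_s=-rP_s+(n-2)ur_s\ ,\qquad \partial_t\lambda=2hP_s-2(n-2)h^2u+2P\lambda\ .
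\]
Now $\dot\lambda=\partial_t\lambda+PD\lambda$ by the chain rule, and $P=\frac12D\lambda+(n-1)(\lambda+1)$. Thus
\[
\dot\lambda=h^2\left(D^2\lambda+nD\lambda\right)+\left(\tfrac12D\lambda+(n-1)(\lambda+1)\right)(D\lambda+2\lambda)\ ,
\]
which is \eqref{lambda} by \eqref{Gauss}. Applying $\frac12D$ to \eqref{lambda} gives \eqref{u}.
\end{proof}

On a line through $O$, the signed radius $r$ is a coordinate across $O$ as well. For any smooth even function $v$ of $r$, the expression $N[v]$ is continuous at $r=0$, with
\begin{equation}
\label{origin}
N[v]\big|_{r=0}=(n+2)v_{rr}+F(v)\ .
\end{equation}
So $\dot\lambda=N[\lambda]$ also holds at the origin.

\section{Uniform control of the curvature}

\subsection{Comparison principle}

\begin{lemma}
\label{lem:comparison}
Let $\beta(t,r)$ be smooth and even in $r$, with $r^2\beta<1$. Suppose that
\[
\dot\beta>N[\beta]\ ,\qquad \lambda<\beta\ \text{ at }t=0\ ,\qquad \inf_{t\le T}\inf_r\beta>-1\ .
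\]
Then $\lambda<\beta$ on $[0,T]\times\R^n$. Likewise, $\lambda>\beta$ if the three displayed inequalities are reversed and the infima are replaced by suprema.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:infinity}, $\lambda<\beta$ outside a compact set. At a first contact point we would have $r_s^2=1-r^2\beta>0$, so $(t,r)$ would be coordinates near it, and there
\[
\lambda=\beta\ ,\qquad\lambda_r=\beta_r\ ,\qquad\lambda_{rr}\le\beta_{rr}\ ,\qquad\dot\lambda\ge\dot\beta\ .
\]
The coefficient of the second derivative in $N$ is $1-r^2\beta>0$ if $r>0$, and is $n+2$ at the origin by \eqref{origin}. Hence $\dot\lambda=N[\lambda]\le N[\beta]<\dot\beta$, a contradiction. The reversed statement is proved in the same way.
\end{proof}

\subsection{The barrier}
For $\ell_0\in(-1,0]$ and $w_0>0$, the solutions of $\ell'=F(\ell)$ and $w'=F'(\ell)w$ with these initial values are
\begin{equation}
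\label{ODE}
\ell=-1+\frac{1+\ell_0}{E}\ ,\qquad w=\frac{w_0e^{2(n-1)t}}{E^2}\ ,\qquad E:=1+|\ell_0|\left(e^{2(n-1)t}-1\right).
\end{equation}
Note that $-1<\ell\le0$ and $w>0$ for all $t\ge0$.

\begin{proposition}
\label{prop:barrier}
Let $\beta=\ell+\dfrac{w}{1+wr^2}$. If $\lambda<\beta$ at $t=0$, then $\lambda<\beta$ on $[0,T_{\max})\times\R^n$.
\end{proposition}

\begin{proof}
Put $b=w/(1+wr^2)$ and $q=r^2b\in[0,1)$. Then $r^2\beta\le q<1$ and $\beta>\ell>-1$. By Lemma \ref{lem:comparison}, it suffices to check that $\dot\beta>N[\beta]$. We have
\[
Db=-2qb\ ,\qquad D^2b=(8q^2-4q)b\ ,\qquad \dot b=(1-q)F'(\ell)b\ .
\]
Using $r^{-2}=b/q$ and $F(\ell+b)=F(\ell)+F'(\ell)b+2(n-1)b^2$, we find
\begin{align*}
N[\beta]=F(\ell)&+\left[F'(\ell)-2(n-1)q-\ell(8q^2-4q)\right]b\\
&+\left[(1-q)(8q-4)-2n+2q^2+2(n-1)\right]b^2\ .
\end{align*}
The last bracket equals $-6(1-q)^2$. Since $F'(\ell)=2(n-1)(1+2\ell)$ and $\ell\le0$, it follows that
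\[
\dot\beta-N[\beta]=6(1-q)^2b^2-4\ell q(n-2q)b>0\ .
\]
By continuity the identity, and hence the inequality, holds at $r=0$ too.
\end{proof}

\subsection{Decay of $\lambda+1$ and $\kappa-\lambda$}

\begin{proposition}
\label{prop:decay}
If $g_0$ has no minimal hypersphere, there is a constant $C=C(n,g_0)$ such that $|\lambda+1|+|u|\le Ce^{-2(n-1)t}$ on $[0,T_{\max})\times\R^n$.
\end{proposition}

\begin{proof}
\emph{Upper bound for $\lambda$.} At $t=0$, the function $h^2=r^{-2}-\lambda$ is positive, tends to $\infty$ at $O$, and tends to $1$ at infinity. So it exceeds some $\delta\in(0,1)$. Take $\ell_0=-\delta$, so that $\lambda<\ell_0+r^{-2}$ initially. As $w_0\to\infty$, the initial barrier increases to $\ell_0+r^{-2}$. Since the set $\{\lambda\ge\ell_0\}$ is compact, we can fix $w_0$ so that $\lambda<\beta$ at $t=0$.

By Proposition \ref{prop:barrier}, $\lambda<\beta$ at all times. In particular $r_s$ never vanishes. Since $E\ge\delta e^{2(n-1)t}$ in \eqref{ODE},
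\begin{equation}
\label{upper}
1+\lambda<1+\ell+w\le C_0e^{-2(n-1)t}\ ,\qquad C_0=\delta^{-1}+w_0\delta^{-2}\ .
\end{equation}

\emph{Lower bound for $\lambda$.} Choose $A>0$ larger than the suprema of $|\lambda+1|$ and $|u|$ at $t=0$, and let $\gamma=-1-Ae^{-2(n-1)t}$. Then $N[\gamma]-\dot\gamma=2(n-1)(1+\gamma)^2>0$, so $\lambda>\gamma$ by Lemma \ref{lem:comparison}.

\emph{Bound for $u$.} Let $U(t)$ solve $U'=F'(\ell+w)U$ with $U(0)=A$. Since $F'(v)=-2(n-1)+4(n-1)(1+v)$, estimate \eqref{upper} gives $U\le Ae^{2C_0}e^{-2(n-1)t}$. Now $u$ vanishes at $O$ and tends to zero at infinity, uniformly on each $[0,T]$. So if $|u|<U$ failed, then $u$ or $-u$ would have a first contact point with $U$ at which $r>0$. There \eqref{u} would give
\[
U'\le\left(F'(\lambda)-2nr^{-2}\right)U<F'(\ell+w)U=U'\ ,
\]
which is absurd. Hence $|u|<U$.
\end{proof}

\section{Smoothness at conformal infinity}

\noindent No assumption on minimal hyperspheres is made in this section. By Proposition \ref{prop:infinity} and \eqref{Gauss}, $h\to1$ at infinity uniformly on $[0,T]$. So $t$ and $x:=1/r$ are coordinates near infinity, ranging over some $[0,T]\times(0,x_0]$ on which $\frac12\le h\le2$. In these coordinates
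\begin{equation}
\label{compactified}
x^2g=\frac{dx^2}{x^2-\lambda}+\gcan\ .
\end{equation}

\begin{lemma}
\label{lem:criterion}
The metric $g(t)$ is smoothly conformally compact if and only if $\lambda$ is a smooth function of $x$ up to $x=0$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{compactified}, since $\lambda\to-1$. Conversely, let $\Omega^2g$ be smooth up to the boundary. The $X_{ij}$ are conformal Killing fields of $\Omega^2g$. They extend smoothly to the boundary, because for $n\ge3$ the conformal Killing equation prolongs to a linear system of ordinary differential equations along curves. By \eqref{Killing}, $(\Omega r)^2$ is then smooth. It has no zero on the boundary, for otherwise every $X_{ij}$ would be $O(\Omega)$ along the normal at that point, and $r$ would stay bounded. Thus $x$ is a smooth defining function, and $x^2-\lambda=|dx|^2_{x^2g}$ is smooth.
\end{proof}

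\begin{proposition}
\label{prop:smooth}
If $g_0$ is smoothly conformally compact, then so is $g(t)$ for $t\in[0,T]$.
\end{proposition}

\begin{proof}
The derivatives $\partial_s^k\lambda$ and $\partial_s^k\kappa$ are components of $\nabla^k\Rm$ in a radially parallel frame, so they are bounded by Theorem \ref{thm:Shi}(3). Since $D=-x\partial_x=h^{-1}\partial_s$ and $h_s=-\kappa-h^2$, it follows that
\begin{equation}
\label{conormal}
x^k\partial_x^k\lambda\ \text{ is bounded on }[0,T]\times(0,x_0]\text{ for every }k\ge0\ .
\end{equation}
We show by induction on $k$ that $z:=\partial_x^k\lambda$ is itself bounded. The case $k=0$ is clear.

For $k\ge1$, differentiate \eqref{lambda} $k$ times, in the form
\[
\dot\lambda=(x^2-\lambda)\left(x^2\lambda_{xx}+x\lambda_x\right)-(nx^2+n-1)x\lambda_x+\tfrac12x^2\lambda_x^2+F(\lambda)\ .
\]
The quadratic terms produce constant multiples of $x^{i+j-k}\,\partial_x^i\lambda\,\partial_x^j\lambda$ with $k\le i+j\le k+2$. If $i,j<k$, such a term is bounded by induction. If, say, $j\ge k$, it equals $(x^i\partial_x^i\lambda)(x^{j-k}\partial_x^{j-k}z)$, and the first factor is bounded by \eqref{conormal}. The linear terms produce bounded terms and polynomial multiples of $z$, $xz_x$, and $x^2z_{xx}$. Therefore
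\[
\dot z=h^2x^2z_{xx}+c_1xz_x+c_2z+c_3
\]
with bounded functions $c_1,c_2,c_3$.

For $L$ large, and any $A\ge1$ and $\eta>0$, the function $B=e^{Lt}(A+\eta x^{-k-1})$ satisfies
\[
\dot B>h^2x^2B_{xx}+c_1xB_x+c_2B+|c_3|\ .
\]
By Lemma \ref{lem:criterion} we can choose $A>|z|$ on $\{t=0\}\cup\{x=x_0\}$, and by \eqref{conormal} we have $|z|<B$ near $x=0$. Neither $z$ nor $-z$ can have a first contact point with $B$. Letting $\eta\to0$ gives $|z|\le Ae^{LT}$, which completes the induction.

Thus $\lambda$ is smooth up to $x=0$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{remark}
The compactification \eqref{compactified} has the same smooth structure for all $t$. Indeed, $P$ is smooth on $[0,T]\times[0,x_0]$ by the proof above, and at a fixed point of $\R^n$ we have $\partial_tx=xP(t,x)$. So $x(t)$ is a smooth function of $x(0)$ up to the boundary, with positive derivative.
\end{remark}

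\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Completeness and symmetry were noted after Theorem \ref{thm:Shi}. The rest of (a) is given by Propositions \ref{prop:infinity} and \ref{prop:smooth}.

Under the hypothesis of (b), Proposition \ref{prop:decay} and \eqref{norm} give the estimate (iii) on $[0,T_{\max})$. In particular the curvature is bounded, so $T_{\max}=\infty$ by Theorem \ref{thm:Shi}(1). If $\lambda(g_0)\le0$, then Proposition \ref{prop:barrier} applies with $\ell_0=0$ and any $w_0>0$, and gives $\lambda<w_0e^{2(n-1)t}$. Letting $w_0\to0$ proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{proof}
Normal coordinates for $g(t)$ at $O$ are global. In them $g(t)=ds^2+r^2\gcan$, where $r_{ss}=-\kappa r$, $r(0)=0$, and $r_s(0)=1$. By Theorem \ref{thm:main}(b), $\kappa\to-1$ uniformly as $t\to\infty$, so $r/\sinh s\to1$ locally uniformly. Thus the metrics converge in $C^0_{\rm loc}$ to $ds^2+\sinh^2s\,\gcan$.

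By Theorem \ref{thm:Shi}(2), all covariant derivatives of the curvature are bounded for $t\ge1$. Through the Jacobi equation, they bound all derivatives of the metric coefficients in normal coordinates on each compact set. The Arzel\`a-Ascoli theorem then shows that the convergence is smooth.
\end{proof}

\end{document}
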